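# Structurally unstable one-parameter families of planar polynomial vector fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study global bifurcations in families of planar polynomial vector fields of a fixed degree. For smooth vector fields on the sphere, generic one-parameter families are structurally stable, and the known open sets of unstable families need three parameters. We show that for polynomial fields of every even degree $d\ge4$, one parameter is enough.

Our families unfold a connection between two antipodal saddles at infinity. This connection closes two polycycles, and the ratio of the logarithms of their multipliers is an invariant of the weak topological classification. If the ratio is irrational, each multiplier is an invariant. A Baire generic family of this type is not determined by any finite jet.

## 1 Introduction

A generic planar polynomial vector field of a given degree is structurally stable [So, Sh]. For smooth fields on $S^2$, Arnold [AAIS, Sec. I.3.2.8] conjectured that generic finite-parameter *families* are stable too, with respect to the weak topological equivalence. What is known about this conjecture depends on the number of parameters.

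* **One parameter.** The conjecture is true [St, IS, GIS]. Stable families of some two-parameter classes are known as well, see e.g. [Do].
* **Three parameters.** The conjecture is false. Ilyashenko, Kudryashov and Schurov [IKS] found a numerical invariant for unfoldings of the polycycle "tears of the heart". Goncharuk, Kudryashov and Solodovnikov [GKS] found one for the separatrix graphs "ears" and "glasses". Further invariants appear in [GK1, GK2, IMS1].
* **More parameters.** Functional invariants were constructed for six parameters in [IKS] and for five in [GK2].

We consider Arnold's question for the fields of Hilbert's 16th problem:

> *Is a generic $k$-parameter family of planar polynomial vector fields of degree $d$ weakly structurally stable?*

Codimension one bifurcations of polynomial fields were studied in [SP], but we are not aware of an earlier treatment of this question. The smooth theory suggests the answer "yes" for $k=1$.

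We prove that **the answer is "no" for every even $d\ge4$ and every $k\ge1$**. The examples are explicit. For instance, for distinct small values of $\beta$, the quartic families
$$
\dot x=(4-\sqrt2)\,y^4-\sqrt2\,(x^4-2x^2+2)+xy^3+\beta x,\qquad \dot y=4xy(1-x^2)+\alpha ,
$$
with parameter $\alpha\in(\mathbb R,0)$, are pairwise non-equivalent. Odd degrees and degree two are not covered, see Section 5.

The main idea comes from [IKS, GKS]. When a polycycle breaks, a separatrix that was winding onto it forms a sequence of *sparkling* connections, a phenomenon discovered in [MP]. These connections make the number of turns topologically visible. If two polycycles break at comparable rates, then the ratio of the two numbers of turns is an invariant. In [GKS] this costs three parameters: two for the loops, and one for the bridge that allows them to be synchronized.

Our observation is that for polynomial fields the circle at infinity gives most of this structure for free. Its arcs cannot be broken, so a single connection can close two polycycles, which then break simultaneously. In even degree, antipodal saddles have reciprocal characteristic numbers. Hence each polycycle has a finite nonzero multiplier, and the two multipliers turn out to be independent.

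Polycycles of this kind are known as *hemicycles* [DRR]. Their stability and cyclicity were studied in [GMM, MV]. We also borrow the use of Kronecker's theorem from [GK1], and the use of a Liouville condition from [IMS1]. Connections between two winding separatrices, which we use for Theorem 2, were examined for "tears of the heart" in [IMS2]. In the setting of that paper they give no new invariants. In ours they do.

## 2 Preliminaries

### 2.1 Families and equivalences

Let $\mathcal P_d$ be the space of real planar polynomial vector fields of degree at most $d$. A *$k$-parameter family* is a $C^\infty$ map $V=\{v_\alpha\}$ from a closed $k$-dimensional ball to $\mathcal P_d$. The space of families carries the $C^\infty$ topology. A *local family* is a germ of a family at $0\in\mathbb R^k$.

**Definition 1.** Two vector fields are *equivalent* if some homeomorphism of $\mathbb R^2$ takes the time-oriented orbits of one to those of the other.

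**Definition 2.** Families $V,\tilde V$ are *weakly equivalent* if there is a homeomorphism $h$ of their bases such that $v_\alpha$ is equivalent to $\tilde v_{h(\alpha)}$ for all $\alpha$. For local families, $h$ is a germ with $h(0)=0$. A family is *structurally stable* if it is weakly equivalent to all nearby families.

The homeomorphisms of the plane need not depend continuously on $\alpha$, trace separatrices, or extend to infinity. So our invariants are also invariants of the finer equivalences used in [IKS, GKS], in the plane or on the Poincaré disc.

For a hypersurface $\mathbf M\subset\mathcal P_d$, let $\mathbf M^{\pitchfork,k}$ be the set of local $k$-parameter families with $v_0\in\mathbf M$ that are transverse to $\mathbf M$.

### 2.2 Main theorems

#### 2.2.1 Numerical invariants

**Theorem 1.** *Let $d\ge4$ be even. There exist an open set $W\subset\mathcal P_d$, a non-empty smooth hypersurface $\mathbf M\subset W$, and $C^2$ functions $s_+,s_-\colon W\to(0,\infty)$ with the following properties.*

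1. *A field of $\mathbf M$ is never equivalent to a field of $W\setminus\mathbf M$.*
2. *The map $(s_+,s_-)\colon\mathbf M\to\mathbb R^2$ is a submersion.*
3. *Put $\varphi=s_+/s_-$. If $k\ge1$ and $V,\tilde V\in\mathbf M^{\pitchfork,k}$ are weakly equivalent, then $\varphi(v_0)=\varphi(\tilde v_0)$.*

The numbers $e^{-s_+}$ and $e^{s_-}$ are the multipliers of the two hemicycles. Taking $k=\dim\mathcal P_d$, we see that the germs of the space $\mathcal P_d$ itself at the points of $\mathbf M$ fall into a continuum of weak equivalence classes.

**Theorem 2.** *If $V,\tilde V\in\mathbf M^{\pitchfork,1}$ are weakly equivalent and $\varphi(v_0)$ is irrational, then $s_+(v_0)=s_+(\tilde v_0)$ and $s_-(v_0)=s_-(\tilde v_0)$.*

For "tears of the heart", invariance of the individual characteristic numbers is known under a Liouville condition, which has measure zero [IMS1]. Theorem 2 applies to almost every point of $\mathbf M$.

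#### 2.2.2 Infinitely many invariants

The set $W$ will be a box in smooth coordinates $(\varepsilon,\eta)$ in which $\mathbf M=\{\varepsilon=0\}$. One of the coordinates $\eta$, denoted $\beta$, will satisfy $\partial_\beta\varphi>0$ on $W$. Let $e$ be the unit vector in the direction of $\beta$.

After reparametrization, any $V\in\mathbf M^{\pitchfork,1}$ is the germ at $0$ of a curve $\varepsilon\mapsto(\varepsilon,\eta(\varepsilon))$, $|\varepsilon|\le c$. Put
$$V_F(\varepsilon)=(\varepsilon,\ \eta(\varepsilon)+F(\varepsilon)e).$$
Let $\mathcal F\subset C^\infty[-c,c]$ be the open set of functions $F$ for which this curve lies in $W$.

**Theorem 3.** *For every $V$ there is a residual set $\mathcal L\subset\mathcal F$ with the following property. If $F\in\mathcal L$, $G\in\mathcal F$, and the local families $V_F$, $V_G$ are weakly equivalent, then $F$ and $G$ have the same Taylor series at $0$.*

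*The same is true in the Banach space of real functions that extend to bounded holomorphic functions on a fixed disc containing $[-c,c]$. In that case the conclusion is $F=G$.*

So an analytic function serves as a modulus for one-parameter families of quartic fields. Unlike the functional invariants of [IKS, GK2], it does so on a residual set rather than an open one.

#### 2.2.3 Local and non-local families

**Theorem 4.** *For every even $d\ge4$ and every $k\ge1$, there is a non-empty open set of $k$-parameter families in $\mathcal P_d$ none of which is structurally stable.*

*Proof.* Take the families with values in $W$ that are transverse to $\mathbf M$ and meet it at some interior point of the base. They form a non-empty open set. By Theorem 1, the number
$$\sup\{\varphi(v_\alpha): v_\alpha\in\mathbf M,\ \alpha\text{ is an interior point}\}$$
is an invariant on this set. An arbitrarily small shift of the family along $e$ changes it. ∎

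## 3 Hemicycle bifurcation

### 3.1 Settings and statement

Let $d$ be even, and let $(X_d,Y_d)$ be the part of degree $d$ of $v\in\mathcal P_d$. Take polar coordinates $(r,\theta)$, put $z=1/r$, and multiply the field by $z^{d-1}$. Near the circle at infinity $z=0$ we get the analytic field
$$\theta'=\mathcal A(\theta)+O(z),\qquad z'=-z\mathcal R(\theta)+O(z^2),$$
where $\mathcal A=xY_d-yX_d$ and $\mathcal R=xX_d+yY_d$ are evaluated at $(\cos\theta,\sin\theta)$. Both functions change sign under $\theta\mapsto\theta+\pi$. Therefore **antipodal singular points at infinity have opposite eigenvalues, for every $v\in\mathcal P_d$**.

We say that $v_*$ has a separatrix graph *"theta"* if

* it has exactly two singular points $P,Q$ at infinity, and they are hyperbolic saddles;
* an orbit $\ell\subset\mathbb R^2$ goes from $P$ to $Q$.

Both arcs at infinity then go from $Q$ to $P$. Together with $\ell$ they form two hemicycles, $\Pi_+$ (upper) and $\Pi_-$ (lower). We assume that the ratio of the eigenvalues at $P$ is irrational.

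For $v$ near $v_*$, let $\ell^u$ and $\ell^s$ be the finite separatrices of $P$ and $Q$. Fix a short segment $\Sigma$ transverse to $\ell$, with a coordinate $y$ that increases towards the upper side. Let $y^u$ be the first intersection of $\ell^u$ with $\Sigma$, and $y^s$ the last intersection of $\ell^s$. Put
$$\varepsilon=y^s-y^u,\qquad \xi=y-y^s,\qquad \zeta=y^u-y=-\xi-\varepsilon .$$
We assume that $d\varepsilon(v_*)\ne0$, and complete $\varepsilon$ to smooth coordinates $(\varepsilon,\eta)$ on $\mathcal P_d$. For $\varepsilon>0$ we write $t=-\ln\varepsilon$, and call the segment $-\varepsilon\le\xi\le0$ the *gap*. The letter $K$ denotes various positive constants.

**Lemma 1.** *There exist $\delta\in(0,1)$ and $C^2$ functions $s_\pm$ near $v_*$ such that, for small $\xi>0$, the first return map of $v$ to $\Sigma$ is*
$$
f(\xi)=e^{-s_+(v)}\xi+\rho(\xi,v)-\varepsilon,\qquad |\rho|+|\partial_v\rho|\le K\xi^{1+\delta},\quad|\partial_\xi\rho|\le K\xi^\delta. \tag{1}
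$$
*The first return map of $-v$, for small $\zeta>0$, has the same form in the coordinate $\zeta$, with $s_-$ in place of $s_+$.*

For $s>0$ and $u\in[0,1]$, put
$$\psi_s(u)=\frac{1-e^{-su}}{1-e^{-s}}.$$
This is an increasing, strictly concave diffeomorphism of $[0,1]$. For $0<u<1$ it is strictly increasing in $s$. Indeed, $s\,\partial_s\ln\psi_s(u)=\chi(su)-\chi(s)$, and $\chi(x)=x/(e^x-1)$ is decreasing.

**Theorem 5.** *Suppose that $s_+(v_*)>0$, and that an unstable separatrix $\gamma$ of a finite hyperbolic saddle of $v_*$ winds onto $\Pi_+$. Then near $v_*$ there is a function $b$, continuous for $\varepsilon\ge0$ and $C^1$ for $\varepsilon>0$, with the following properties.*

1. *$|\partial_\eta b|\le K$ and $|\varepsilon\,\partial_\varepsilon b|\le K\varepsilon^{\delta/2}$.*
2. *For $\varepsilon>0$ put $\Theta=(t+b)/s_+$. Then $\gamma(v)$ meets the gap at exactly one point,*
$$\xi=-\varepsilon\,\psi_{s_+}(\lceil\Theta\rceil-\Theta). \tag{2}$$
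*In particular, $\gamma(v)=\ell^s$ if and only if $\Theta\in\mathbb Z$.*
3. *If $b'$ corresponds to another such separatrix, then $(b-b')/s_+\notin\mathbb Z$ near $v_*$.*

Thus $\Theta$ is a real-valued count of the turns made by $\gamma$. The first assertion gives the following at once.

**Corollary 1.** *Consider a local family transverse to $\{\varepsilon=0\}$, with $\varepsilon$ as one of its parameters. When the other parameters are fixed,*
$$\partial_t\Theta=1/s_++o(1)\qquad\text{as }\varepsilon\to0+,$$
*uniformly in these parameters. For a one-parameter family, $\Theta=(t+b(v_0))/s_+(v_0)+o(1)$.*

By reversing time we obtain the same statements for stable separatrices that wind onto $\Pi_-$ in backward time, with $\zeta,s_-,\ell^u$ in place of $\xi,s_+,\ell^s$.

### 3.2 The return map

*Proof of Lemma 1.* We use the finitely smooth linearization theorem [IY]. Suppose that a $C^\infty$ family of planar fields has, at one parameter value, a saddle with an irrational ratio of eigenvalues. Then for any finite $m$, a change of coordinates that is $C^m$ in the phase variables and the parameters makes the family linear and diagonal near this saddle and this parameter value.

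We take $m=4$. In these coordinates the passage near $Q$ is $u\mapsto u^{\lambda(v)}$. Since $P$ and $Q$ are antipodal, the passage near $P$ is $u\mapsto u^{1/\lambda(v)}$. The arc at infinity is invariant, so
$$f(\xi)+\varepsilon=g_3\Big(g_2\big(g_1(\xi)^\lambda\big)^{1/\lambda}\Big),$$
where the $g_i$ are increasing $C^4$ families of diffeomorphisms that fix $0$. Write $g_i(u)=ue^{h_i(u,v)}$ with $h_i\in C^3$. Then
$$f(\xi)+\varepsilon=\xi\exp\big(h_1(\xi)+h_2(u_1)/\lambda+h_3(u_2)\big),\qquad u_1=g_1(\xi)^\lambda,\quad u_2=g_2(u_1)^{1/\lambda}.$$

Put $-s_+=h_1(0)+h_2(0)/\lambda+h_3(0)$, and take $0<\delta<\min(1,\lambda(v_*))$. The quantities $u_j$, $\xi\,\partial_\xi u_j$ and $\partial_vu_j$ are all $O(\xi^\delta)$, which gives (1). The same argument applies to $-v$. ∎

### 3.3 Counting the turns

*Proof of Theorem 5.* Put $C=e^{-s_+}$. Choose $q\in(C(v_*),1)$ with $q^{1+\delta/2}<C(v_*)$. Choose $\xi_*>0$ and a neighbourhood of $v_*$ so small that $0<f'\le q$ on $(0,\xi_*]$, and $q^{1+\delta/2}/C$ is bounded above by a constant less than $1$.

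Extend $\rho$ by zero to $\xi\le0$. The extended $f$ is $C^1$ in $(\xi,v)$. Let $\xi_0(v)\in(0,\xi_*)$ be a point of $\gamma(v)\cap\Sigma$ that depends smoothly on $v$, and put $\xi_n=f^n(\xi_0)$.

Let $\varepsilon\ge0$. Since $f(\xi)\le q\xi-\varepsilon$ for $\xi>0$,
$$\xi_n>0\quad\text{implies}\quad \xi_n\le Kq^n\ \text{ and }\ \varepsilon\le Kq^n. \tag{3}$$
By (1),
$$\xi_{n+1}+\frac{\varepsilon}{1-C}=C\Big(\xi_n+\frac{\varepsilon}{1-C}\Big)+\rho(\xi_n,v).$$
Hence
$$
A(v):=\lim_{n\to\infty}C^{-n}\Big(\xi_n+\frac\varepsilon{1-C}\Big)=\xi_0+\frac\varepsilon{1-C}+\sum_{n\ge0}C^{-n-1}\rho(\xi_n,v). \tag{4}
$$
The $n$-th term is $O\big((q^{1+\delta}/C)^n\big)$, so $A$ is continuous for $\varepsilon\ge0$. For $\varepsilon>0$ the sum is locally finite by (3), so $A$ is $C^1$ there.

For $\varepsilon=0$, regard $A$ as a function of the initial point $\xi_0$. Its derivative is the convergent positive product $\prod_n(f'(\xi_n)/C)$. Also $A(0)=0$ and $A\circ f=CA$. So $A>0$, and the values of $A$ on two different orbits never differ by a factor $C^n$, $n\in\mathbb Z$. Put $b=\ln((1-C)A)$. Assertion 3 follows at $v_*$, and nearby by continuity.

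Next we differentiate (4). Only the terms with $\xi_n>0$ contribute.

* For $D=\partial_\eta$ we have $|D\xi_{n+1}|\le q|D\xi_n|+Kq^n$, so $|D\xi_n|\le K(n+1)q^n$. The derivative of the $n$-th term is therefore at most $K(n+1)(q^{1+\delta}/C)^n$.
* For $D=\varepsilon\partial_\varepsilon$ we have $|D\xi_{n+1}|\le q|D\xi_n|+K\varepsilon$. By (3), $|D\xi_n|\le K\varepsilon\le K\varepsilon^{\delta/2}q^{n(1-\delta/2)}$. The derivative of the $n$-th term is therefore at most $K(n+1)\varepsilon^{\delta/2}(q^{1+\delta/2}/C)^n$.

Summing over $n$ proves Assertion 1.

Finally, let $\varepsilon>0$, and let $N$ be the first index with $\xi_N\le0$. Then $\xi_N\in(-\varepsilon,0]$. The sequence under the limit in (4) is constant from $n=N$ on. Since $A=C^{-\Theta}\varepsilon/(1-C)$, we get
$$\xi_N=-\varepsilon\,\frac{1-C^{N-\Theta}}{1-C}.$$
So $0\le N-\Theta<1$, that is, $N=\lceil\Theta\rceil$, and (2) holds.

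Successive intersections of a planar orbit with a transverse segment are monotone along the segment. Hence all earlier intersections of $\gamma(v)$ with $\Sigma$ have $\xi>0$. If $\xi_N=0$, the orbit is $\ell^s$ and never returns. If $\xi_N<0$, then by Lemma 1 for $-v$ the next intersection has $\zeta>0$, i.e. $\xi<-\varepsilon$, and so do all later ones. Thus $\gamma(v)$ meets the gap only once. ∎

## 4 Vector fields with "theta"

In Section 4.1 we describe $W$, $\mathbf M$ and $s_\pm$. In Section 4.2 we express the sparkling connections in topological terms. The last three subsections prove Theorems 1, 2 and 3.

### 4.1 A special class of degenerate vector fields

Fix an even $d\ge4$. Put $\mu=\sqrt2$ and
$$g(x)=x^d-\tfrac d2x^2+\tfrac d2 .$$
Then $g\ge1$. The critical points of $g$ are $0$, where $g''<0$, and $\pm1$, where $g''>0$. For $(\kappa,\beta)$ near $(1,0)$, consider the field $v_{\kappa,\beta}=(X,Y)$ given by
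$$
X=(d-\mu)y^d-\mu g(x)+\kappa xy^{d-1}+\beta x,\qquad Y=-yg'(x). \tag{5}
$$
We put $v_*=v_{1,0}$.

The field (5) is designed around the density $m=|y|^{-\mu-1}$. A direct computation gives
$$\operatorname{div}(m\,v_{\kappa,\beta})=m\,(\kappa y^{d-1}+\beta)\qquad\text{for }y\ne0. \tag{6}$$

#### 4.1.1 The separatrix graph

**Lemma 2.** *The fields $v_{\kappa,\beta}$ have a separatrix graph "theta" with $\ell=\{y=0\}$, and $v_*$ satisfies the assumptions made before Lemma 1.*

*Proof.* We have $\mathcal A(\theta)=-B(\theta)\sin\theta$, where
$$B(\theta)=(d-\mu)(\cos^d\theta+\sin^d\theta)+\kappa\cos\theta\sin^{d-1}\theta .$$
Since $|\kappa|<d-\mu$, we have $B>0$. So the only singular points at infinity are $P$ at $\theta=0$ and $Q$ at $\theta=\pi$. The eigenvalues at $P$ are $-(d-\mu)$ along the circle and $\mu$ across it, and their ratio is irrational. The $x$-axis is invariant, and $X<0$ on it. Hence it is an orbit from $P$ to $Q$.

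Take $\Sigma\subset\{x=0\}$, with the coordinate $y$. To see that $d\varepsilon\ne0$, add a constant $\alpha$ to the second component of $v_*$. Write $\ell^u$ and $\ell^s$ as graphs over the half-axes $x\ge0$ and $x\le0$. Their derivatives $w^u(x)$, $w^s(x)$ with respect to $\alpha$ at $\alpha=0$ satisfy the variational equation
$$\big(w\,g^{-1/\mu}\big)'=-\tfrac1\mu\,g^{-1-1/\mu}.$$
Near infinity, $y/x$ on these separatrices is a smooth function of $(1/x,\alpha)$. So $w=O(|x|)$, and $wg^{-1/\mu}\to0$ because $d>\mu$. Integrating, we obtain
$$\partial_\alpha\varepsilon=w^s(0)-w^u(0)=-\frac{g(0)^{1/\mu}}{\mu}\int_{-\infty}^\infty g^{-1-1/\mu}\,dx\ne0. \qquad\text{∎}$$

As the coordinates $\eta$ we take all the coefficients of the field except the constant term of $Y$. In particular, $\beta$ is one of them.

#### 4.1.2 The multipliers

The next formula is an instance of the computation in [GMM]. We include a proof.

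**Lemma 3.** *For the fields (5), $\mu s_\pm=I(\kappa)\pm J(\beta)$, where*
$$I(\kappa)=\int_0^\pi\frac{\kappa\sin^{d-2}\theta}{B(\theta)}\,d\theta,\qquad J(\beta)=\int_{-\infty}^\infty\frac{\beta\,dx}{\mu g(x)-\beta x}.$$

*Proof.* Let $f$ be the return map along $\Pi_+$, and let $T$ denote time. By (6) and Liouville's formula,
$$\frac{(mX)(0,f(y))\,f'(y)}{(mX)(0,y)}=\exp\int(\kappa y^{d-1}+\beta)\,dT,$$
where the integral is taken over one turn of the orbit. As $y\to0+$, the left-hand side tends to $e^{\mu s_+}$, by (1).

In the time of the compactified field, the integrand near infinity is $\kappa\sin^{d-1}\theta+\beta z^{d-1}$. It is smooth and vanishes at both saddles. Hence the part of the orbit within distance $\varrho$ of a saddle contributes $O(\varrho)$, uniformly in the orbit. So the integral tends to the sum of the integrals along the axis and along the upper arc. These are $J$ and $I$.

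The return map along $\Pi_-$ has multiplier $e^{s_-}$, and the lower arc contributes $-I$. This gives $-\mu s_-=J-I$. ∎

We have $I(1)>0$, $J(0)=0$ and $J'(0)>0$. Also $I'(\kappa)>0$, because $\partial_\kappa(\kappa/B)=(d-\mu)(\cos^d\theta+\sin^d\theta)/B^2$. The fields (5) lie in $\{\varepsilon=0\}$. Therefore
$$
s_\pm(v_*)>0,\qquad \partial_\beta\varphi(v_*)>0,\qquad (s_+,s_-)|_{\varepsilon=0}\ \text{ has rank 2 at }v_*. \tag{7}
$$

#### 4.1.3 Winding separatrices

**Lemma 4.** *The field $v_*$ has exactly six finite singular points, all hyperbolic. They are a saddle $S_+$ and two sources in $\{y>0\}$, and a saddle $S_-$ and two sinks in $\{y<0\}$.*

*The stable separatrices of $S_+$ come from sources, and its unstable separatrices $\gamma_1^+,\gamma_2^+$ wind onto $\Pi_+$. The unstable separatrices of $S_-$ go to sinks, and its stable separatrices $\gamma_1^-,\gamma_2^-$ wind onto $\Pi_-$ in backward time.*

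*Proof.* The map $(x,y)\mapsto(-x,-y)$ takes $v_*$ to $-v_*$, so it suffices to treat the upper half-plane.

A singular point has $x\in\{0,\pm1\}$. For each such $x$, the equation $X=0$ has exactly one positive root, by Descartes' rule of signs. At this point the trace of the linearization is $y^{d-1}>0$, and the determinant is $g''(x)\,yX_y$. Using $X=0$, we find
$$yX_y=(d-\mu)y^d+(d-1)\mu g(x)>0.$$
So we have a saddle over $x=0$ and sources over $x=\pm1$.

By (6) and the Dulac criterion, the upper half-plane contains no periodic orbit and no separatrix loop. The finite separatrices of $P$ and $Q$ are both the $x$-axis, so $S_+$ is not connected to $P$ or $Q$.

Now apply the Poincaré–Bendixson theorem in the closed upper half-disc. The limit set of a separatrix of $S_+$, at the end away from $S_+$, is a source or $\Pi_+$. For an unstable separatrix it cannot be a source. For a stable one it cannot be $\Pi_+$, which attracts because $s_+>0$. ∎

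Let $W$ be a small box around $v_*$ in the coordinates $(\varepsilon,\eta)$, and put $\mathbf M=W\cap\{\varepsilon=0\}$. We take $W$ so small that the following hold on it:

* the properties (7);
* the description of the finite and infinite singular points;
* the statements of Lemma 4 about the separatrices that tend to sources and sinks;
* Theorem 5, for each of the four separatrices $\gamma_i^\pm$.

This gives Assertion 2 of Theorem 1. It also gives four functions
$$\Theta_i^\pm=(t+b_i^\pm)/s_\pm,\qquad i=1,2,$$
defined on $W\cap\{\varepsilon>0\}$.

### 4.2 Sparkling separatrix connections

For $v\in W$, the separatrix $\ell^s$ is the only orbit that tends to infinity in forward time. Indeed, the $\omega$-limit set of such an orbit is a closed invariant subset of the circle at infinity. If it were not $\{Q\}$, it would contain $P$, and hence also points of $\ell^u$. Similarly, $\ell^u$ is the only orbit that tends to infinity in backward time. So any equivalence between fields of $W$ preserves $\ell^s$ and $\ell^u$.

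We say that $v$ has an *upper connection* if $\ell^s$ is a separatrix of a finite saddle, and a *lower connection* if $\ell^u$ is. Let $\nu(v)$ be the number of orbits that join finite saddles, increased by one if $v$ has both an upper and a lower connection. These two properties and the number $\nu(v)$ are invariant under equivalence.

Put
$$\Psi_s(\Theta)=\lceil\Theta\rceil-\psi_s(\lceil\Theta\rceil-\Theta),\qquad \Psi_{ij}=\Psi_{s_+}(\Theta_i^+)+\Psi_{s_-}(\Theta_j^-).$$
The function $\Psi_s$ is an increasing homeomorphism of $\mathbb R$ that fixes the integers.

**Lemma 5.** *Let $v\in W$.*

1. *$\ell^u=\ell^s$ if and only if $\varepsilon=0$.*
2. *If $\varepsilon<0$, there are no upper or lower connections.*
3. *If $\varepsilon>0$, an upper connection occurs if and only if $\Theta_1^+$ or $\Theta_2^+$ is an integer, and at most one of them is. The same holds for lower connections and $\Theta_1^-,\Theta_2^-$.*
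4. *If $\varepsilon>0$, then $\nu(v)=\#\{(i,j):\Psi_{ij}\in\mathbb Z\}$.*

*Proof.* By Lemma 4, the only separatrices of finite saddles that can form connections are the $\gamma_i^\pm$.

If $\varepsilon<0$, then $f$ maps $(0,\xi_*]$ into itself. So $\ell^u$ and $\gamma_i^+$ return to $\Sigma$ forever, and none of them is $\ell^s$. By time reversal, $\gamma_j^-\ne\ell^u$. If $\varepsilon>0$, the intersections of $\ell^u$ with $\Sigma$ start at $\xi=-\varepsilon$ and decrease, so they miss $\xi=0$. This proves Assertions 1 and 2. Assertion 3 follows from Theorem 5.

Each of $\gamma_i^+$ and $\gamma_j^-$ meets the gap exactly once. By (2) and the relation $\xi+\zeta=-\varepsilon$, they coincide if and only if
$$\psi_{s_+}(\lceil\Theta_i^+\rceil-\Theta_i^+)+\psi_{s_-}(\lceil\Theta_j^-\rceil-\Theta_j^-)=1.$$
The left-hand side lies in $[0,2)$. It vanishes exactly when $\gamma_i^+=\ell^s$ and $\gamma_j^-=\ell^u$. This proves Assertion 4. ∎

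Assertion 1 of the lemma implies Assertion 1 of Theorem 1.

### 4.3 Comparing two families

*Proof of Assertion 3 of Theorem 1.* Let $h$ be a weak equivalence between $V,\tilde V\in\mathbf M^{\pitchfork,k}$. Tildes denote the objects related to $\tilde V$. In both families, take $\varepsilon$ as the first parameter.

By Lemma 5, $h$ preserves the hyperplane $\varepsilon=0$ and the sets of upper and lower connections. Connections occur only on the side $\varepsilon>0$, so $h$ preserves this side too.

Take $\alpha=(\varepsilon,0)$ with $\varepsilon>0$ small, and join it by a segment to a fixed point $(c,0)$, with $c>0$ small. By Corollary 1, this segment contains $2\Theta_1^+(\alpha)+O(1)$ points with upper connections. Its image joins $h(\alpha)$ to the fixed point $h(c,0)$. By the intermediate value theorem, the image contains at least $2\tilde\Theta_1^+(h(\alpha))-O(1)$ such points. Hence
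$$\tilde\Theta_1^+(h(\alpha))\le\Theta_1^+(\alpha)+O(1).$$

For the opposite inequality, join $h(\alpha)$ to a fixed hyperplane $\tilde\varepsilon=\tilde c$ by a segment parallel to the $\tilde\varepsilon$-axis. Apply the same argument to $h^{-1}$. The far endpoint of the preimage stays in a compact subset of $\{\varepsilon>0\}$, where $\Theta_1^+$ is bounded.

Lower connections are treated in the same way. Thus
$$\tilde\Theta_1^\pm(h(\alpha))=\Theta_1^\pm(\alpha)+O(1).$$
As $\varepsilon\to0+$, all four quantities tend to infinity. The ratio $\Theta_1^-/\Theta_1^+$ at $\alpha$ tends to $\varphi(v_0)$, and $\tilde\Theta_1^-/\tilde\Theta_1^+$ at $h(\alpha)$ tends to $\varphi(\tilde v_0)$. So these limits are equal. ∎

This completes the proof of Theorem 1. Together with (7) and the proof of Lemma 2, it also justifies the quartic example in the introduction.

### 4.4 Recovering the multipliers

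From now on $k=1$, and we parametrize the half-families $\varepsilon>0$ by $t$. A weak equivalence becomes an increasing homeomorphism $H$ between neighbourhoods of $+\infty$. An *event* is a value of $t$ with an upper or lower connection. In asymptotic formulas, $s_\pm$ and $b_i^\pm$ denote their values at $v_0$. By Theorem 1, we may put
$$r=\tilde s_+/s_+=\tilde s_-/s_- .$$

**Lemma 6** (cf. [GK1]). *If $\varphi(v_0)$ is irrational, then $H(t)-rt$ has a finite limit as $t\to\infty$ along the set of events.*

*Proof.* By Corollary 1, the events form four sequences
$$t_{i,n}^\pm=ns_\pm-b_i^\pm+o(1). \tag{8}$$
The two upper sequences alternate, by Assertion 3 of Theorem 5. Since $H$ preserves order, it maps each of them to an upper sequence of $\tilde V$, with a constant shift of the index. The same holds for the lower sequences. So $H(t)-rt$ has a limit $c_i^\pm$ along each of the four sequences.

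By Kronecker's theorem, for any real $a$ there are $n,m\to\infty$ with $t_{i,n}^+-t_{j,m}^-\to a$. Then
$$H(t_{i,n}^+)-H(t_{j,m}^-)\to ra+c_i^+-c_j^-.$$
Since $H$ is increasing, this limit and $a$ never have opposite signs. As $a$ is arbitrary, $c_i^+=c_j^-$ for all $i,j$. ∎

*Proof of Theorem 2.* We must show that $r=1$. Lemma 5 depends only on the values of $\Theta_i^\pm$ modulo $1$, so we may add integers to these functions. After doing so, and exchanging $\gamma_1^+$ with $\gamma_2^+$ if necessary, we have
$$\Theta_2^+-\Theta_1^+\to-\sigma,\qquad \tfrac12\le\sigma<1.$$
Number and normalize the functions $\tilde\Theta_i^\pm$ so that $H$ maps the event $\Theta_i^\pm=n$ to the event $\tilde\Theta_i^\pm=n$. By Lemma 6 and Corollary 1, each difference $\tilde\Theta_i^\pm(H(t))-\Theta_i^\pm(t)$ has a limit along the set of all events. It vanishes on a subsequence. Hence
$$\tilde\Theta_i^\pm(H(t))-\Theta_i^\pm(t)\to0\quad\text{along the events.} \tag{9}$$

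For large $t$, each $\Psi_{ij}$ is strictly increasing in $t$. Indeed, $\partial_\Theta\Psi_s$ and $d\Theta_i^\pm/dt$ are bounded below by positive constants, $\partial_s\Psi_s$ is bounded, and $ds_\pm/dt=O(\varepsilon)$. By Lemma 5, the jump of the step function
$$N(t)=\sum_{i,j}\lfloor\Psi_{ij}(t)\rfloor$$
at any point equals $\nu$. Therefore **$\tilde N(H(t))-N(t)$ is constant for large $t$**.

Define $\Phi,\tilde\Phi\in(0,1)$ by
$$\psi_{s_+}(\sigma)+\psi_{s_-}(\Phi)=1,\qquad \psi_{rs_+}(\sigma)+\psi_{rs_-}(\tilde\Phi)=1. \tag{10}$$
Since $\psi_s(u)>u$ on $(0,1)$, both numbers are less than $1-\sigma\le\frac12$.

Consider the events at which $\Theta_1^+=n$. At these events $\Theta_1^-=n\varphi(v_0)+\mathrm{const}+o(1)$. So we can pass to a subsequence along which $\lceil\Theta_j^-\rceil-\Theta_j^-\to w_j$, where $w_1\in(0,1)$ is prescribed arbitrarily, and $w_2-w_1$ is a fixed number modulo $1$. We exclude the finitely many $w_1$ for which some $w_j$ equals $0$, $\Phi$ or $\tilde\Phi$ modulo $1$. Far along the subsequence,
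$$
\lfloor\Psi_{1j}\rfloor=n+\lceil\Theta_j^-\rceil-1,\qquad
\lfloor\Psi_{2j}\rfloor=n+\lceil\Theta_j^-\rceil-1-\mathbf 1_{\{w_j>\Phi\}}.
$$
By (9), the same formulas hold for $\tilde V$ at $H(t)$, with $\tilde\Phi$ in place of $\Phi$. Hence
$$|\tilde N(H(t))-N(t)|=\#\{j: w_j\text{ lies between }\Phi\text{ and }\tilde\Phi\}.$$

Suppose that $\Phi\ne\tilde\Phi$. Then the right-hand side is positive exactly when $w_1$ belongs to one of two arcs of $\mathbb R/\mathbb Z$, each of positive length less than $\frac12$. So it is positive for some admissible $w_1$ and zero for others. This contradicts the constancy of the left-hand side.

Thus $\Phi=\tilde\Phi$. Since $\psi_s(u)$ is strictly increasing in $s$, equations (10) give $r=1$. ∎

### 4.5 Liouville families

*Proof of Theorem 3.* For $F\in\mathcal F$ and large $n$, let $\Lambda_n(F)$ be the value of $\Theta_1^-$ at the point of $V_F$ where $\Theta_1^+=n$.

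**The residual set.** For a natural number $N$ and a sign $\pm$, let $\mathcal O_N^\pm$ be the set of $F$ for which $V_F$ has a point with $0<\varepsilon<c$ where, for some integers $n\ge N$ and $m$,
$$\Theta_1^+=n,\qquad d\Theta_1^+/d\varepsilon\ne0,\qquad 0<\pm(\Theta_1^--m)<e^{-Nn}.$$
This set is open by the implicit function theorem.

It is also dense. Take $F\in\mathcal F$ and an arbitrarily small constant $\tau_0>0$. For large $n$, the function $\Lambda_n(F+\tau)$ is continuous in $\tau\in[0,\tau_0]$, by Corollary 1. Moreover $\Lambda_n(F+\tau)/n\to\varphi(V_{F+\tau}(0))$, and this limit is strictly increasing in $\tau$. So for large $n$ the values $\Lambda_n(F+\tau)$ cover an interval of length $2$. Hence $F+\tau\in\mathcal O_N^\pm$ for some $\tau\in[0,\tau_0]$.

Since $\partial_\beta\varphi>0$, the condition $\varphi(V_F(0))\notin\mathbb Q$ is residual too. Let $\mathcal L$ consist of the functions that satisfy it and belong to all the sets $\mathcal O_N^\pm$. We have perturbed $F$ only by constants, so the argument works in both function spaces of the theorem.

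**The equivalence preserves the labels of the events.** Let $F\in\mathcal L$, and let $V_G$ be weakly equivalent to $V_F$. By Theorem 1, $F(0)=G(0)$. Thus both families unfold the same field $v_0$, we have $r=1$, and (8) holds for both with the same constants.

Let $c_0$ be the limit from Lemma 6. The shift by $c_0$ preserves the two-point subset $\{-b_1^+,-b_2^+\}$ of $\mathbb R/s_+\mathbb Z$, so $2c_0\in s_+\mathbb Z$. In the same way $2c_0\in s_-\mathbb Z$. Since $s_+/s_-$ is irrational, $c_0=0$.

The distances between upper events are bounded below, and so are those between lower events. Hence, for large $n$, the map $H$ sends the event $\Theta_i^\pm=n$ of $V_F$ to the event $\Theta_i^\pm=n$ of $V_G$. As $H$ preserves order,
$$\Lambda_n(F)-m\quad\text{and}\quad\Lambda_n(G)-m\quad\text{have the same sign for all large integers }n,m. \tag{11}$$

**Different Taylor series change the order of the events.** Suppose that $G-F=a\varepsilon^p+O(\varepsilon^{p+1})$, where $p\ge1$ and $a\ne0$. Put $F_\tau=F+\tau(G-F)$ for $\tau\in[0,1]$. Regard $\Theta_1^\pm$ on $V_{F_\tau}$ as functions of $(t,\tau)$. By Theorem 5,
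$$
\partial_t\Theta_1^\pm=\frac1{s_\pm}+o(1),\qquad
\partial_\tau\Theta_1^\pm=a\varepsilon^p\,t\Big(-\frac{\partial_\beta s_\pm}{s_\pm^2}+o(1)\Big),
$$
uniformly in $\tau$. Differentiating along the curve $\Theta_1^+=n$, we get
$$
\frac{d}{d\tau}\Lambda_n(F_\tau)=\partial_\tau\Theta_1^--\frac{\partial_t\Theta_1^-}{\partial_t\Theta_1^+}\,\partial_\tau\Theta_1^+
=a\varepsilon^p\,\frac t{s_+}\big(\partial_\beta\varphi(v_0)+o(1)\big).
$$
On this curve $t=ns_++O(1)$. Hence, for all large $n$, the difference $\Lambda_n(G)-\Lambda_n(F)$ has the sign of $a$, and its absolute value exceeds $e^{-ps_+n}$.

Let $a>0$, and take a large $N>ps_+$. Since $F\in\mathcal O_N^-$, there are $n\ge N$ and $m$ such that $m-e^{-Nn}<\Lambda_n(F)<m$. Then $\Lambda_n(G)>m$, which contradicts (11). For $a<0$ we use $\mathcal O_N^+$ instead. So $F$ and $G$ have the same Taylor series. ∎

## 5 Future directions

The parity of $d$ is essential for our construction. In odd degree, antipodal saddles have equal eigenvalues, so their finite separatrices cannot connect. The construction also needs three singular points in each half-plane, which a quadratic field cannot provide. We leave the following questions open.

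1. Are generic one-parameter families of odd degree structurally stable? For large odd $d$ we expect instability with two parameters, from an analogue of "glasses" whose bridge is an arc at infinity.
2. Do generic families of quadratic or cubic fields have numerical invariants, for some number of parameters?
3. For Diophantine values of $\varphi$, do finitely many numbers classify the families of $\mathbf M^{\pitchfork,1}$? For the special subfamily of "tears of the heart", such a classification is obtained in [IMS2].
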